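\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\KL}{KL}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{Extreme Values at $s=1$ of Wildly Ramified $L$-functions beyond Littlewood's Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riemann Hypothesis bounds $|L(1,\chi)|$ by twice what is believed to be its maximal order. We remove this factor $2$ for characters of $p$-power order over $\F_q[T]$, where $p$ is the characteristic, outside a set of subpolynomial size. For every $q$ and every modulus $M$ of large degree $d$, all but $|M|^\epsilon$ of these characters satisfy $|L(1,\chi)|\le e^\gamma(\log_q d+\log_q\log_q d+O_{q,\epsilon}(1))$. Both terms are sharp, and for $M=T^d$ the result covers all Dirichlet characters. We also obtain the corresponding lower bounds, including the asymmetric one for cubic characters in characteristic $3$. The proof combines the polynomial method with the polynomial Freiman--Ruzsa theorem.
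\end{abstract}

\maketitle

\section{Introduction}

This paper is about the largest and smallest values of Dirichlet $L$-functions at $s=1$. Let $q$ be a fixed power of a prime $p$, and put $|F|=q^{\deg F}$ for $F\in\F_q[T]$. For a non-principal Dirichlet character $\chi$ modulo a polynomial $M$ of degree $d$, let
\[
L(1,\chi)=\prod_P\Big(1-\frac{\chi(P)}{|P|}\Big)^{-1},
\]
where $P$ runs over the monic irreducible polynomials (the primes) in order of degree.

The question comes from number fields. For a character of conductor about $X$ over $\mathbb Q$, Littlewood \cite{Li} deduced from the Generalized Riemann Hypothesis (GRH) that $|L(1,\chi)|\le(2+o(1))e^\gamma\log\log X$. He also found values of half that size. Montgomery and Vaughan \cite{MV}, and then Granville and Soundararajan \cite{GS}, gave evidence that the smaller constant is correct. The conjectured maximum for quadratic characters is
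\begin{equation}\label{eq:conj}
e^\gamma\big(\log\log X+\log\log\log X+O(1)\big).
\end{equation}
Darbar, David, Lal\'in and Lumley \cite{DDLL} treated cubic characters and found that the two tails decay at different rates. They conjecture, with explicit constant terms, that the maximum is again \eqref{eq:conj} and that the minimum is
\begin{equation}\label{eq:conjmin}
\Big(\frac{\zeta(3)}{e^\gamma(\log\log X+\log\log\log X+O(1))}\Big)^{1/2}.
\end{equation}
Lamzouri \cite{La} has shown unconditionally that values of size \eqref{eq:conj} occur for every fixed order, and Dong and Wang \cite{DW} have sharpened the distribution results of \cite{GS}. The quadratic family over $\F_q[T]$ was studied by Lumley \cite{Lu} and Darbar \cite{Da}.

The difficulty is to show that larger values do not occur. The works above compare moments of $L(1,\chi)$ with those of a random Euler product. Even under GRH, this leaves a possible exceptional set whose size is a fixed power of the size of the family. The same happens over $\F_q[T]$, where the Riemann Hypothesis is Weil's theorem. It gives cancellation in $\sum_{\deg P=n}\chi(P)$ only for $n>2\log_q d$, and hence only the bound $(2+o(1))e^\gamma\log_q d$.

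We go beyond this for wildly ramified characters. Let $\cF(M)$ be the group of characters modulo $M$ whose order is a power of $p$. It contains the quadratic characters if $p=2$ and the cubic characters if $p=3$. Write $\log_q$ for the logarithm to base $q$, and put
\[
\tau(d)=\log_q d+\log_q\log_q d,\qquad \zeta_q(s)=\prod_P(1-|P|^{-s})^{-1}.
\]
For odd $p$ let
\[
C_p=\prod_P\Big(1-\frac1{|P|}\Big)^{-\cos(\pi/p)}\Big(1+\frac{2\cos(\pi/p)}{|P|}+\frac1{|P|^2}\Big)^{-1/2},
\]
so that $C_3=\zeta_q(3)^{1/2}$.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is $C=C(q,\epsilon)$ with the following property. Let $M$ have degree $d\ge C$, and let $\xi$ be a character modulo $M$. Then all but at most $|M|^\epsilon$ of the characters $\chi\in\xi\cF(M)$ satisfy
\[
\frac{\zeta_q(2)}{e^\gamma(\tau(d)+C)}\le|L(1,\chi)|\le e^\gamma\big(\tau(d)+C\big),
\]
and also, if $p$ is odd and $\chi$ has order $p$,
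\[
|L(1,\chi)|\ge\frac{C_p}{\big(e^\gamma(\tau(d)+C)\big)^{\cos(\pi/p)}}.
\]
\end{thm}

For $p=3$ these are the analogues of \eqref{eq:conj} and \eqref{eq:conjmin}. The number of cosets $\xi\cF(M)$ is $\prod_{P\mid M}(|P|-1)$. So for $M=T^d$, the usual model for $\zeta(1+it)$, all but $|M|^\epsilon$ of \emph{all} the characters modulo $M$ satisfy these bounds.

A typical subgroup of index $|M|^\epsilon$ misses so small an exceptional set entirely. This gives families whose true extreme values we can determine.

\begin{thm}[Maximum and minimum values]\label{thm:sub}
Fix $0<\epsilon<\frac12$. Let $M$ be the square of a prime, of large degree $d$, and put $X=|\cF(M)|=|M|^{1/2}$. Consider the subgroups $\mathcal H$ of $\cF(M)$ whose index is the least power of $p$ exceeding $X^\epsilon$. All but a proportion $O(X^{-\epsilon/2})$ of them satisfy
\[
\max_{1\ne\chi\in\mathcal H}|L(1,\chi)|=e^\gamma\big(\log_q d+\log_q\log_q d+O_{q,\epsilon}(1)\big)
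\]
and, if $p$ is odd,
\[
\min_{1\ne\chi\in\mathcal H}|L(1,\chi)|=\frac{C_p+o(1)}{(e^\gamma\log_q d)^{\cos(\pi/p)}}.
\]
\end{thm}

Both theorems follow from a large value estimate for very short sums over primes.

\begin{thm}\label{thm:sums}
For every $\epsilon>0$ there are $c,\lambda_0>0$, depending only on $q$ and $\epsilon$, with the following property. Let $M$ have degree $d$, and suppose that $q^n\le d^3$ and $\lambda:=q^n/(nd)\ge\lambda_0$. Let $a(P)$ be complex numbers with $|a(P)|\le1$. Then all but at most $|M|^\epsilon$ of the characters $\chi\in\cF(M)$ satisfy
\[
\Big|\sum_{\deg P=n}a(P)\chi(P)\Big|\le\lambda^{-c}\,\frac{q^n}{n}.
\]
\end{thm}

Thus cancellation begins at $n=\tau(d)+O(1)$, about half the degree that Weil's bound requires. This threshold is optimal. If $\lambda$ is a small constant and $M$ is the square of a prime, then by linear algebra at least $|M|^{1/4}$ characters in $\cF(M)$ equal $1$ at every prime of degree $n$.

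We do not prove Littlewood's conjectured bound for every individual character. Our method uses characteristic $p$ in an essential way, and it says nothing about \eqref{eq:conj} and \eqref{eq:conjmin} over $\mathbb Q$.

\subsection{The method}
Suppose that $|M|^\epsilon$ characters are biased on the primes of degree $n$. Products of a few biased characters are still biased, and in a finite group the set of such products must stop growing. By the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}, it then nearly fills a subgroup. We go on to turn this weak bias into an exact statement: some \emph{group} of $|M|^{\epsilon'}$ characters is identically $1$ on many primes of degree $n$. An exact statement of this kind can be refuted by the polynomial method.

That last step is in the tradition of Stepanov \cite{St}; see Kopparty \cite{Ko} for a recent account within the range of Weil's bound. Our entropy argument borrows the $p\times p$ array and the ``endgame'' of \cite{GGMT1,GGMT2}. Its conclusion, Proposition \ref{prop:entropy}, is modelled on a theorem of Cohen \cite{Co} about sets of moderate doubling, which we do not use. We also use Chang's lemma \cite{Ch}, with the entropy proof of \cite{IMR}. A different, cohomological way past the Riemann Hypothesis for the modulus $T^d$, strongest in large characteristic, is due to Sawin \cite{Sa}.

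\subsection{Organization of the paper}
In Section \ref{sec:split} we describe the family and show that a large group of characters is trivial on few primes. Section \ref{sec:entropy} contains the entropy estimate. In Section \ref{sec:bias} we pass from biased sets to subgroups. Sections \ref{sec:entropy} and \ref{sec:bias} involve no arithmetic. Theorems \ref{thm:main}, \ref{thm:sub} and \ref{thm:sums} are proved in Section \ref{sec:extreme}. Implied constants may depend on $q$ and $\epsilon$.

\section{Split primes for the character family}\label{sec:split}

The goal of this section is the following bound.

\begin{prop}\label{prop:split}
Let $0<\epsilon\le1$, let $M$ have degree $d$, let $q^n\le d^3$, and put $\lambda=q^n/(nd)$. Let $V$ be a subgroup of $\cF(M)$ of exponent $p$ with $|V|\ge|M|^\epsilon$. Then
\[
\#\{P:\deg P=n,\ \chi(P)=1\text{ for all }\chi\in V\}\ll\lambda^{-\epsilon/40}\,\frac{q^n}{n}.
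\]
\end{prop}

We first recall the Artin--Schreier description of characters of order $p$. Let $\mathcal R$ be the additive group of those $f=h/M$, with $h\in\F_q[T]$ and $\deg h<d$, whose partial fraction expansion over $\overline\F_q$ involves only terms $(T-\beta)^{-j}$ with $p\nmid j$. Write $\Tr$ for the trace to $\F_p$, and $e_p(x)=e^{2\pi ix/p}$.

\begin{lem}\label{lem:AS}
If $\chi\in\cF(M)$ and $\chi^p=1$, there is $f\in\mathcal R$ such that
\begin{equation}\label{eq:AS}
\chi(P)=e_p\big(\Tr_{\F_q(\alpha)/\F_p}f(\alpha)\big)\qquad\text{whenever }P\nmid M\text{ and }P(\alpha)=0.
\end{equation}
\end{lem}

\begin{proof}
On quotients of monic polynomials coprime to $M$, the map $F\mapsto F'/F\bmod M$ is a homomorphism. If $F'\equiv0\pmod M$, then Taylor expansion at the roots of $M$ shows that $F$ is a $p$th power modulo $M$, so $\chi(F)=1$. Hence $\chi(F)$ is an additive character of $F'/F\bmod M$. The residue pairing is perfect, so
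\[
\chi(F)=e_p\Big(-\Tr\sum_{M(\beta)=0}\Res_\beta\frac{fF'}{F}\Big)
\]
for some $f=h/M$ with $\deg h<d$. The residue theorem gives \eqref{eq:AS}. The terms of $f$ with $p\mid j$ add up to $g^p$ for some $g\in\F_q(T)$, and replacing $g^p$ by $g$ does not change the traces. Repeating this brings $f$ into $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
We may assume that $\lambda$ is large. Then $d$ is large too, because $\lambda\le d^2$. Write $Q=q^n=p^m$, and let $Z\subset\F_Q$ be the set of roots of the primes being counted. Let $\widetilde V$ be the group of all $f\in\mathcal R$ that represent a character of $V$ as in \eqref{eq:AS}. Then $|\widetilde V|\ge q^{\epsilon d}$, the polynomial $M$ has no zero in $Z$, and
\begin{equation}\label{eq:trace}
\sum_{0\le i<m}f^{p^i}=0\quad\text{on }Z,\qquad\text{for all }f\in\widetilde V.
\end{equation}
We must show that $|Z|\ll Q\lambda^{-\epsilon/40}$. Put
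\[
s=\Big\lfloor\frac{\epsilon}{20}\log_p\lambda\Big\rfloor,\qquad L=\lceil4s/\epsilon\rceil,
\]
and let $D$ be the least power of $p$ with $D\ge3d$. Since $p^L\le pd^{2/5}$, we have $Lp^L\le\epsilon d/10$ and $L+s\le m$.

\emph{Step 1: removing $s$ consecutive terms of \eqref{eq:trace}.}
For $\mathbf f=(f_0,\dots,f_{L-1})\in\widetilde V^L$ and $0\le i<L$, let
\[
H_i(\mathbf f)=\sum_{l<L}T^{lp^{L-i}}f_l.
\]
Each $H_i$ takes at most $q^{2d}$ values. By Vandermonde's determinant, $\mathbf f$ is determined by $H_0(\mathbf f),\dots,H_{L-1}(\mathbf f)$. So if $\mathcal N_j$ is the subgroup on which $H_0=\dots=H_{j-1}=0$, then
\[
\prod_{j<L}|H_j(\mathcal N_j)|=|\widetilde V|^L\ge q^{\epsilon dL}.
\]
The first $s$ factors contribute at most $q^{\epsilon dL/2}$. We can therefore fix $j$ with $s\le j<L$ and $|H_j(\mathcal N_j)|\ge q^{\epsilon d/2}$.

Let $\mathbf f\in\mathcal N_j$. Multiply \eqref{eq:trace} for $f_l$ by $T^{lp^L}$ and sum over $l$. The terms with $i<j$ are $H_i(\mathbf f)^{p^i}=0$. Taking $p^j$th roots of the values, we obtain
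\begin{equation}\label{eq:relation}
g_{\mathbf f}:=\sum_{l<L}T^{lp^{L-j}}\sum_{0\le i<s}f_l^{p^i}=-\sum_{l<L}T^{lp^{L-j}}\sum_{s\le i<m-j}f_l^{p^i}\qquad\text{on }Z.
\end{equation}

\emph{Step 2: multiples of the left side span almost all functions.}
Since $j<L$, we have $g_{\mathbf f}'=H_j(\mathbf f)'$. For the same reason, the polar parts of $H_j(\mathbf f)$ at finite points involve only exponents prime to $p$. So if $H_j(\mathbf f)'=0$, then $H_j(\mathbf f)$ is a polynomial, necessarily of degree less than $Lp^L$. It follows that the polynomials $M^2g_{\mathbf f}'$ form an additive group with at least $q^{\epsilon d/3}$ elements. They therefore have at least $\epsilon d/3$ distinct degrees, all less than $D$.

Let $\mathcal K$ be the $\F_Q$-span of the polynomials
\[
T^{Dl}M^{p^s}g_{\mathbf f}\qquad(0\le l<p^s,\ \mathbf f\in\mathcal N_j).
\]
These have degree less than $N:=2Dp^s$. Differentiating them shows that $\dim\mathcal K\ge p^s\epsilon d/3\ge\epsilon N/(18p)$. So the set $E$ of degrees of non-zero elements of $\mathcal K$ has density $\gg1$ in $[0,N)$. Choosing translates at random, we find a set $\Omega\subset[0,N)$ of $O(\log\lambda)$ integers such that $E+\Omega$ meets at least $(1-1/\lambda)N$ classes modulo $N$.

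Let $\mathcal K^*$ be the sum of the spaces $T^{\omega+Nl}\mathcal K$ with $\omega\in\Omega$ and $0\le l\le Q/N-2$. Its elements have degree less than $Q$, and at least $(1-1/\lambda)(Q-2N)$ distinct degrees occur. The polynomials of degree less than $Q$ that vanish on $Z$ form a space of dimension $Q-|Z|$. Hence
\begin{equation}\label{eq:lower}
\dim\big(\mathcal K^*|_Z\big)\ge|Z|-Q/\lambda-2N.
\end{equation}

\emph{Step 3: the same multiples of the right side span few functions.}
By \eqref{eq:relation}, the space $\mathcal K^*|_Z$ lies in the span of the functions
\[
T^{\omega+lp^{L-j}}M^{p^s-p^i}\cdot T^{Dl'+ep^i}\qquad(\omega\in\Omega,\ l<L,\ s\le i\le m-s,\ l'<Q/D,\ e<D).
\]
Fix $\omega$, $l$ and $i$. Write $ep^i=e_1p^i+e_2Q$ with $0\le e_1p^i<Q$, so that $0\le e_2<\max(1,Dp^i/Q)$. On $\F_Q$ the last factor equals $T^{Dl'+e_1p^i+e_2}$. Here $Dl'+e_1p^i$ is a multiple of $\min(D,p^i)$ and is less than $2Q$. The number of distinct functions is thus at most
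\[
\frac{2Q}{\min(D,p^i)}\max\Big(1,\frac{Dp^i}{Q}\Big)\le2\Big(\frac Q{p^i}+\frac QD+D+p^i\Big).
\]
Summing over $\omega$, $l$ and $i$, and using \eqref{eq:lower}, we get
\[
|Z|\ll\frac Q\lambda+N+(\log\lambda)^2\Big(\frac Q{p^s}+\frac{mQ}D+mD\Big).
\]
Finally $N\ll Q\lambda^{-1/2}$, $p^s\gg\lambda^{\epsilon/20}$, $m/D\ll\lambda^{-1/3}$ and $mD\ll Q/\lambda$. The proposition follows.
\end{proof}

\section{Working with sums of random variables}\label{sec:entropy}

All random variables take finitely many values. We write $\HH$ for entropy and $\II$ for mutual information. The \emph{deficiency} of a random variable $X$ in a finite abelian group $G$ is $\Delta(X)=\log|G|-\HH(X)$. The main result of this section says that a sum of just $p$ copies of $X$ has much smaller deficiency, once a quotient of modest size has been revealed.

\begin{prop}\label{prop:entropy}
For every $\eta>0$ there is $L=L(p,\eta)$ with the following property. Let $X$ be a random variable in a finite $\F_p$-vector space $G$, and let $S$ be the sum of $p$ independent copies of $X$. Then there is a subspace $V$ with $\log[G:V]\le L\Delta(X)$ and
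\[
\HH(S\mid S\bmod V)\ge\log|V|-\eta\Delta(X).
\]
\end{prop}

\subsection{Two known results}
Let $d[X;Y]=\HH(X'-Y')-\frac12\HH(X)-\frac12\HH(Y)$ be the Ruzsa distance, where $X',Y'$ are independent copies of $X,Y$. If $\mathrm{Unif}_U$ is uniform on a subgroup $U$, the definition gives
\begin{equation}\label{eq:dist}
2d[X;\mathrm{Unif}_U]=\HH(X\bmod U)+\big(\log|U|-\HH(X\mid X\bmod U)\big),
\end{equation}
and both terms on the right are non-negative.

\begin{thm}[Polynomial Freiman--Ruzsa \cite{GGMT2}]\label{thm:PFR}
Let $X,Y$ be random variables in a finite abelian group of exponent dividing $r$. Then there is a subgroup $U$ with $d[X;\mathrm{Unif}_U]+d[Y;\mathrm{Unif}_U]\ll_r d[X;Y]$.
\end{thm}

\begin{lem}[Entropic Balog--Szemer\'edi--Gowers {\cite[Appendix A]{GGMT1}}]\label{lem:BSG}
Let $A,B$ be jointly distributed random variables in an abelian group, and let $Z=A+B$. Then
\[
\sum_z\mathbb P(Z=z)\,d\big[(A\mid Z=z);(B\mid Z=z)\big]\le3\II(A;B)+2\HH(Z)-\HH(A)-\HH(B).
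\]
\end{lem}

\subsection{Sources}
A \emph{source} on a finite $\F_p$-vector space $G$ is a pair $\mathsf X=(X,u)$, where $X\in G$ and $u$ is any random variable. We identify two sources if the law of $X$ given $u$, viewed as a random measure up to translation, has the same distribution for both. Let $(X_i,u_i)$, $i\in\F_p$, be independent copies of $(X,u)$, and put $S=\sum_iX_i$. We write $u_\bullet$ for the tuple $(u_i)_i$, and similarly for other tuples. Define
\[
\Delta(\mathsf X)=\log|G|-\HH(X\mid u),\qquad\Delta_p(\mathsf X)=\log|G|-\HH(S\mid u_\bullet).
\]
Then $0\le\Delta_p(\mathsf X)\le\Delta(\mathsf X)$.

A subspace $V$ gives a quotient source $\mathsf X/V=(X\bmod V,u)$ on $G/V$. It also gives a source $\mathsf X^V$ on $V$, obtained by adding $X\bmod V$ to the side information and translating $X$ into $V$. The chain rule gives
\begin{align}
\Delta(\mathsf X)&=\Delta(\mathsf X/V)+\Delta(\mathsf X^V),\label{eq:chain1}\\
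\Delta_p(\mathsf X)&=\Delta_p(\mathsf X/V)+\Delta_p(\mathsf X^V)-\II\big(S;X_\bullet\bmod V\mid S\bmod V,u_\bullet\big).\label{eq:chain2}
\end{align}
In particular, as $V$ shrinks, $\Delta(\mathsf X^V)$ decreases and $\Delta(\mathsf X/V)$ increases.

Call $\mathsf X$ \emph{symmetric} if $(cX,u)$ is the same source for every $c\in\F_p^\times$. Symmetry passes to $\mathsf X/V$, to $\mathsf X^V$, and to tuples of independent copies. Call $\mathsf X$ \emph{$\theta$-spread} if $\Delta(\mathsf X/V)\le\theta\log[G:V]$ for all $V$. This property passes to quotients. Let $\rho(\theta)\in[0,1]$ be the least constant such that
\begin{equation}\label{eq:rho}
\Delta_p(\mathsf X)\le\rho(\theta)\Delta(\mathsf X)
\end{equation}
for all symmetric $\theta$-spread sources on all $G$. It is non-decreasing in $\theta$.

\begin{lem}\label{lem:rho}
We have $\rho(\theta)\to0$ as $\theta\to0$.
\end{lem}

\begin{proof}
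Suppose that the limit $\rho$ is positive. For small $\theta$, choose a symmetric $\theta^2$-spread source $\mathsf X$ with $\Delta:=\Delta(\mathsf X)>0$ and $\Delta_p(\mathsf X)\ge(\rho-\theta)\Delta$. Below, $o(\cdot)$ refers to $\theta\to0$.

\emph{Step 1: making the fibres spread.}
Let $\mathbf X$ be the source on $G^p$ made of $p$ independent copies of $\mathsf X$, indexed by $j\in\F_p$. For a subspace $V$ of $G$ put
\[
V_0=V^p,\qquad V_1=\Big\{x\in V_0:\sum_jx_j=0\Big\},\qquad V_2=\Big\{x\in V_1:\sum_jjx_j=0\Big\}.
\]
Choose $V$ to minimize $\sum_{i=0}^2\Delta(\mathbf X^{V_i})+\theta\log[G:V]$, and write $\mathsf F_i=\mathbf X^{V_i}$.

A subspace $U$ of codimension $r$ in $V_i$ contains $V_i'$ for some $V'$ of codimension at most $pr$ in $V$. By \eqref{eq:chain1} and minimality,
\[
\Delta(\mathsf F_i/U)\le\Delta(\mathbf X^{V_i})-\Delta(\mathbf X^{V_i'})\le\theta\log[V:V'].
\]
So each $\mathsf F_i$ is $p\theta$-spread. Comparison with $V=G$ gives $\log[G:V]\le3p\Delta/\theta$, and hence $\Delta(\mathsf X/V)\le3p\theta\Delta$. By \eqref{eq:chain1} and \eqref{eq:chain2}, the source $\mathsf Y=\mathsf X^V$, which we write as $(Y,u)$, satisfies
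\[
\Delta(\mathsf Y)\le\Delta,\qquad\Delta_p(\mathsf Y)\ge(\rho-o(1))\Delta.
\]
Note that $\mathsf F_0$ consists of $p$ independent copies of $\mathsf Y$.

\emph{Step 2: near equality in the chain rule.}
Take independent copies $(Y_{ij},u_{ij})$ of $(Y,u)$, for $i,j\in\F_p$, and let $\mathbf u=(u_{ij})$. Put
\[
R_i=\sum_jY_{ij},\qquad C_j=\sum_iY_{ij},\qquad\zeta_i=\sum_jjY_{ij},\qquad W=\sum_{i,j}Y_{ij},\qquad y_i=(R_i,u_{i\bullet}).
\]
The source $\mathsf R=\mathsf F_0/V_1$ is $(R_0,u_{0\bullet})$, and the source $\mathsf Z=\mathsf F_1/V_2$ is $(\zeta_0,y_0)$. Regard the rows of the array as copies of $\mathsf F_0$. With $I=\II(C_\bullet;R_\bullet\mid W,\mathbf u)$, equations \eqref{eq:chain1} and \eqref{eq:chain2} give
\begin{align*}
\Delta(\mathsf R)+\Delta(\mathsf Z)+\Delta(\mathsf F_2)&=p\Delta(\mathsf Y)\le p\Delta,\\
\Delta_p(\mathsf R)+\Delta_p(\mathsf Z)+\Delta_p(\mathsf F_2)-I&\ge p\Delta_p(\mathsf Y)\ge(\rho-o(1))p\Delta.
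\end{align*}
Each of the three sources satisfies \eqref{eq:rho} with the constant $\rho(p\theta)=\rho+o(1)$. Therefore $I=o(\Delta)$ and $\Delta_p(\mathsf Z)\ge\rho\Delta(\mathsf Z)-o(\Delta)$. By symmetry, $\HH(\zeta_0\mid u_{0\bullet})$ is the conditional entropy of a sum of $p-1$ copies of $Y$. This shows that $\Delta(\mathsf Z)\ge\Delta_p(\mathsf Y)$, and so
\begin{equation}\label{eq:Zlarge}
\Delta_p(\mathsf Z)\ge(\rho^2-o(1))\Delta.
\end{equation}

\emph{Step 3: the endgame.}
Let $Z_1=\sum_iiR_i$, $Z_2=\sum_jjC_j=\sum_i\zeta_i$, and $Z_3=Z_1+Z_2$. These are functions of the row sums, the column sums, and the sums along the lines $i+j=\text{const}$, respectively. The group $\mathrm{GL}_2(\F_p)$ permutes these three directions in every possible way, and it preserves the law of the array. So any two of $Z_1,Z_2,Z_3$ have mutual information at most $I$, conditionally on $(W,\mathbf u)$. Any two of them determine the third, so their conditional entropies differ by at most $I$.

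Let $\omega=(Z_1,W,\mathbf u)$. Lemma \ref{lem:BSG}, applied to $(Z_3,-Z_2)$ given $(W,\mathbf u)$, shows that $d[(Z_3\mid\omega);(-Z_2\mid\omega)]$ has mean at most $5I$. By Theorem \ref{thm:PFR} and \eqref{eq:dist}, there are subspaces $U=U(\omega)$ of $V$ with
\begin{equation}\label{eq:local}
\HH(Z_2\bmod U\mid\omega)=o(\Delta),\qquad\HH(Z_2\mid\omega)\ge\E\log|U|-o(\Delta).
\end{equation}
Since $\HH(Z_2\mid y_\bullet)\ge\HH(Z_2\mid W,\mathbf u)-I\ge\HH(Z_2\mid\omega)-I$, we obtain
\begin{equation}\label{eq:Zsmall}
\Delta_p(\mathsf Z)=\log|V|-\HH(Z_2\mid y_\bullet)\le\E\log[V:U]+o(\Delta).
\end{equation}

\emph{Step 4: the subspaces $U$ have small index.}
Fix a value of $y_\bullet$. This determines $\omega$, and hence $U$. The $\zeta_i$ are now independent, and the law of $\zeta_i$ depends only on $y_i$. For a subspace $K$ of $V$, let $h_i(K)$ be the entropy of $\zeta_i\bmod K$ under this law. Adding independent variables cannot decrease entropy, so \eqref{eq:local} gives $\E h_i(U)=o(\Delta)$.

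Let $K=K(y_0)$ maximize $\log[V:K]-2h_0(K)$. Comparison with $V$ gives
\[
\log[V:K]\le2\big(\log[V:K]-h_0(K)\big)\le2\big(\log|V|-h_0(\{0\})\big),
\]
so $\E\log[V:K]\le2\Delta(\mathsf Z)$. Comparison with $K\cap U$ gives
\[
\log[K+U:U]=\log[K:K\cap U]\le2\big(h_0(K\cap U)-h_0(K)\big)\le2h_0(U).
\]
Deficiency does not increase on passing to a quotient, so also
\[
\log[V:K+U]\le h_1(U)+\big(\log[V:K]-h_1(K)\big).
\]
Now $K$ is independent of $y_1$, and $\mathsf Z$ is $p\theta$-spread. The last bracket therefore has mean at most $p\theta\,\E\log[V:K]=o(\Delta)$. Adding the last two displays gives $\E\log[V:U]=o(\Delta)$. Then \eqref{eq:Zsmall} contradicts \eqref{eq:Zlarge}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
We first make $X$ symmetric. Let $X^{(c)}$, $c\in\F_p^\times$, be independent copies of $X=X^{(1)}$. Let $z$ be uniform on $G$ and independent of them, and put $u=(cz+X^{(c)})_c$. Dilating $z$ only permutes the components of $u$, so the source $(z,u)$ is symmetric. Its deficiency is
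\[
\II(z;u)=\HH(u)-(p-1)\HH(X)\le p\Delta(X).
\]
Given $u$, the variable $X$ is a translate of $-z$. So $\mathsf X=(X,u)$ is symmetric, and $\Delta(\mathsf X)\le p\Delta(X)$.

By Lemma \ref{lem:rho}, choose $\theta$ with $\rho(\theta)\le\eta/p$. Let $V$ minimize $\Delta(\mathsf X^V)+\theta\log[G:V]$. Then $\log[G:V]\le p\Delta(X)/\theta$, and $\mathsf X^V$ is $\theta$-spread by \eqref{eq:chain1}. Conditioning reduces entropy, so
\[
\log|V|-\HH(S\mid S\bmod V)\le\Delta_p(\mathsf X^V)\le\rho(\theta)\Delta(\mathsf X)\le\eta\Delta(X).\qedhere
\]
\end{proof}

\section{From biased sets to subgroups}\label{sec:bias}

Let $G$ be a finite abelian group, and let $\nu$ be a probability measure on its character group $\widehat G$. Call a non-empty set $B\subset G$ \emph{$(\nu,t)$-biased} if there is a function $a$ on $\widehat G$ with $|a|\le1$ and
\[
\re\E_{v\sim\nu}\,a(v)v(f)\ge e^{-t}\qquad\text{for all }f\in B.
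\]
Translates and non-empty subsets of such a set are again $(\nu,t)$-biased. We write $V^\perp$ for the annihilator of a subgroup $V$. Our aim in this section is the following result.

\begin{thm}\label{thm:bias}
For every integer $b\ge1$ and every $\epsilon>0$ there is $A=A(p,b,\epsilon)$ with the following property. Suppose that $p^bG=0$, $|G|\le e^k$ and $1\le t\le(\log k)/A$. If $G$ contains a $(\nu,t)$-biased set with at least $e^{\epsilon k}$ elements, then it has a subgroup $V$ with
\[
pV=0,\qquad|V|\ge e^{\epsilon k/(4b)},\qquad\nu(V^\perp)\ge e^{-At}.
\]
\end{thm}

The proof alternates two operations. Taking sums makes a biased set much denser, but weakens its bias. Changing the measure then more than restores the bias, at a bounded cost in density.

\subsection{Sums of biased elements}

\begin{lem}\label{lem:sums}
Let $k$ be large, $|G|\le e^k$ and $t\ge1$. Every $(\nu,t)$-biased set $B$ has a subset $B'$, with $|B'|\ge e^{-\sqrt k}|B|$, that has the following property. Let $S_J$ be the sum of $J$ independent uniform elements of $B'$, where $Jt\le(\log k)/20$. Then every subgroup $V$ contains a $(\nu,2Jt)$-biased set $B''$ with
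\[
\log|B''|\ge\HH(S_J\mid S_J\bmod V)-k^{9/10}.
\]
\end{lem}

\begin{proof}
Put $\phi_{B'}(v)=\E_{f\in B'}v(f)$. Choose a non-empty $B'\subset B$ maximizing $\|\phi_{B'}\|^2+k^{-1/2}\log|B'|$, the norm being that of $L^2(\nu)$. Then $|B'|\ge e^{-\sqrt k}|B|$. Write $\phi=\phi_{B'}$. If $B'$ is split into parts $B_1,B_2$ of relative sizes $\sigma_1,\sigma_2$, maximality gives
\[
\sum_i\sigma_i\|\phi_{B_i}-\phi\|^2=\sum_i\sigma_i\|\phi_{B_i}\|^2-\|\phi\|^2\le k^{-1/2}\sum_i\sigma_i\log\frac1{\sigma_i}\le k^{-1/2}.
\]
Splitting $B'$ according to the sign of the real part below, we deduce that
\begin{equation}\label{eq:conc}
\E_{f\in B'}\big|\re\E_{v\sim\nu}\,h(v)(v(f)-\phi(v))\big|\le k^{-1/4}\qquad\text{whenever }|h|\le1.
\end{equation}

Choose $h$ with $|h|=1$ and $h\phi^J=|\phi|^J$. Replacing the $J$ factors of $v(S_J)$ by $\phi(v)$ one at a time, and using \eqref{eq:conc}, gives
\[
\E\,\big|\re\E_v\,h(v)v(S_J)-\E_v|\phi(v)|^J\big|\le Jk^{-1/4}.
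\]
Also $\E_v|\phi|^J\ge(\E_v|\phi|)^J\ge e^{-Jt}$. Let $\mathcal T$ be the set of $f\in G$ with $\re\E_vh(v)v(f)\ge\frac12e^{-Jt}$. Then
\[
\mathbb P(S_J\notin\mathcal T)\le2Je^{Jt}k^{-1/4}\le2k^{-3/20},
\]
and $\mathcal T$ is $(\nu,2Jt)$-biased. Consequently
\[
\HH(S_J\mid S_J\bmod V)\le\log2+2k^{17/20}+\max_x\log|\mathcal T\cap(x+V)|.
\]
Translate the largest of these intersections into $V$.
\end{proof}

\subsection{Strengthening the bias}
We first work on the dual side. For a probability measure $\mu$ on a finite abelian group, written additively, let $\|\mu^{*w}\|_\infty$ be the largest atom of its $w$-fold convolution. This is non-increasing in $w$.

\begin{lem}\label{lem:walk}
There is an absolute constant $K_0$ with the following property. Suppose that $w\ge K_0$, $t\ge1$ and $\|\mu^{*w}\|_\infty\ge e^{-tw}$. Then there are an integer $w'\in[w/6,2w]$ and a probability measure $\mu'$ such that $\|\mu'^{*w'}\|_\infty\ge e^{-0.99tw'}$, and $\mu'(U)\le e^{K_0t}\mu(U)$ for every subgroup $U$.
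\end{lem}

\begin{proof}
Put $m=\lfloor w/5\rfloor$ and $P_j=\mu^{*j}$. Choose $s_0$ with $P_{5m}(s_0)\ge e^{-tw}$. Let $v_1,\dots,v_{5m}$ be independent with law $\mu$, and then condition them to have sum $s_0$. Under this conditioned law put
\[
S_j=v_1+\dots+v_j,\qquad\psi(j)=-\E\log P_j(S_j).
\]
Given $S_j=s$, each of $v_1,\dots,v_j$ has the law $\mu_s(x)=\mu(x)P_{j-1}(s-x)/P_j(s)$. With $\KL$ denoting relative entropy, it follows that
\begin{equation}\label{eq:incr}
\psi(j)-\psi(j-1)=\E\,\KL(\mu_{S_j}\|\mu)\ge0.
\end{equation}
Moreover $\mu_{S_j}$ is the law of $v_1$ given $v_{j+1},\dots,v_{5m}$. By convexity, the increments \eqref{eq:incr} are non-increasing in $j$.

Let $u_i=\psi(im)-\psi((i-1)m)$, so that $u_1+\dots+u_5=\psi(5m)\le tw$. Define
\[
E_1=u_1-u_2,\quad E_2=u_1+u_2-2u_3,\quad E_6=tw+u_3,\quad E_8=tw+u_2+u_3+u_4.
\]
Then
\[
E_1+E_2+2E_6+2E_8=4tw+2(u_1+u_2+u_3+u_4)\le6tw.
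\]
Since $1+2+2\cdot6+2\cdot8=31$, some $i\in\{1,2,6,8\}$ satisfies $E_i\le6itw/31\le0.97\,t\,im$.

Suppose first that $i=6$ or $8$, and put $j=im/2$. The law of $S_j$ is $\pi(s)=P_j(s)P_{5m-j}(s_0-s)/P_{5m}(s_0)$. By Jensen's inequality,
\[
\sum_sP_j(s)^2\ge\E\frac{P_j(S_j)^2}{\pi(S_j)}\ge\exp\big(-\psi(j)-\psi(5m)+\psi(5m-j)\big)\ge e^{-E_i}.
\]
Take $w'=2j$ and $\mu'(x)=\frac12(\mu(x)+\mu(-x))$. Then $\mu'^{*w'}(0)\ge e^{-E_i}/(w'+1)$, and $\mu'(U)=\mu(U)$ for subgroups $U$. This settles these cases.

Suppose now that $i=1$ or $2$, and put $j=im$. Let $\Pi_s$ be the law of $(v_1,\dots,v_j)$ given $S_j=s$. Put
\[
D_s=\KL(\mu_s\|\mu),\qquad T_s=\KL(\Pi_s\|\mu_s^{\otimes j})=-\log P_j(s)-jD_s.
\]
By the monotonicity of \eqref{eq:incr}, we have $\E T_{S_j}\le\psi(j)-iu_{i+1}=E_i$ and $\E D_{S_j}\le\psi(j)/j\le6t$. Markov's inequality provides $s$ with $T_s\le0.98tj$ and $D_s\le600t$.

Let $\mathcal E=\{x:\mu_s(x)>e^{10^9t}\mu(x)\}$. Then $10^9t\,\mu_s(\mathcal E)\le D_s+1$, so $\mu_s(\mathcal E)\le10^{-6}$. Let $\mathcal G$ be the set of $j$-tuples with sum $s$ and with at most $j/1000$ entries in $\mathcal E$. We have $\Pi_s(\mathcal G)\ge0.999$, and the data processing inequality gives
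\[
-0.999\log\mu_s^{\otimes j}(\mathcal G)\le T_s+\log2.
\]
Let $\mu'$ be $\mu_s$ conditioned to avoid $\mathcal E$, and let $w'=\lceil0.999j\rceil$. Under $\mu_s^{\otimes j}$, once the positions and values of the entries in $\mathcal E$ are given, the other entries are independent with law $\mu'$. Hence
\[
\|\mu'^{*w'}\|_\infty\ge\mu_s^{\otimes j}(\mathcal G)\ge e^{-0.99tw'}.
\]
Finally, $\mu'\le2e^{10^9t}\mu$ pointwise.
\end{proof}

\begin{lem}\label{lem:boost}
There is $K=K(p)\ge1$ with the following property. Let $t\ge K$ and $\Delta\ge Kt$. Suppose that a finite abelian group $V$ contains a $(\mu,t)$-biased set of density at least $e^{-\Delta}$. Then $V$ contains a $(\mu',t/(4p))$-biased set of density at least $e^{-K\Delta}$, for some $\mu'$ with $\mu'(U)\le e^{Kt}\mu(U)$ for every subgroup $U$ of $\widehat V$.
\end{lem}

\begin{proof}
Let $w=\lceil\Delta/t\rceil$. By orthogonality,
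\[
e^{-3tw}\le\E_{f\in V}\big|\E_{v\sim\mu}a(v)v(f)\big|^{2w}\le\sum_s\mu^{*w}(s)^2\le\|\mu^{*w}\|_\infty.
\]
Let $r$ be least with $3(0.99)^r\le1/(16p)$, and put $t'=3(0.99)^rt$. If $K$ is large, we may apply Lemma \ref{lem:walk} $r$ times. This gives $1\le w'\le2^rw$ and a measure $\mu'$, dominated as required, such that
\[
e^{-t'w'}\le\|\mu'^{*w'}\|_\infty\le\E_{f\in V}\big|\E_{v\sim\mu'}v(f)\big|^{w'}.
\]
Thus $|\E_{v\sim\mu'}v(f)|\ge e^{-2t'}$ on a set of density at least $\frac12e^{-t'w'}$. On at least a third of this set, the argument lies in one arc of length $2\pi/3$. That part is $(\mu',2t'+1)$-biased. For large $K$ we have $2t'+1\le t/(4p)$ and $t'w'+\log6\le K\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bias}}
Take $K$ from Lemma \ref{lem:boost} and $L=L(p,1/(8K))$ from Proposition \ref{prop:entropy}. Choose $\eta>0$ with
\begin{equation}\label{eq:eta}
\big(4L+8e^{2K}\log p\big)\eta\le\frac{\epsilon}{4b}.
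\end{equation}
The constant $A$ is chosen last, and large. Note that then $k\ge e^A$ is large as well.

\emph{Step 1: a subgroup that is nearly filled.}
Apply Lemma \ref{lem:sums} to the given set. The entropies $\HH(S_J)$ are non-decreasing in $J$ and lie in $[\epsilon k-\sqrt k,k]$. So for any $\eta'>0$ there is a power of two $J\le2^{1/\eta'}$ with
\[
d[S_J;-S_J]=\HH(S_{2J})-\HH(S_J)\le\eta'k.
\]
Take $\eta'$ small in terms of $p$, $b$ and $\eta$. By Theorem \ref{thm:PFR} and \eqref{eq:dist}, there is a subgroup $U$ with
\[
\log|U|\ge\HH(S_J)-\tfrac12\eta k\ge\tfrac12\epsilon k,\qquad\HH(S_J\mid S_J\bmod U)\ge\log|U|-\tfrac12\eta k.
\]
Put $t_0=2Jt$. By Lemma \ref{lem:sums}, $U$ contains a $(\nu,t_0)$-biased set of density at least $e^{-\eta k}$. Passing to a coset and translating, the same holds for the $p$-torsion subgroup $V_0$ of $U$. Since $|U|\le|V_0|^b$, we have $\log|V_0|\ge\epsilon k/(2b)$. Let $\mu_0$ be the image of $\nu$ on $\widehat{V_0}$.

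\emph{Step 2: iteration.}
Put $\Delta_i=2^{-i}\eta k$ and $t_i=2^{-i}t_0$. Suppose that $V_i$ contains a $(\mu_i,t_i)$-biased set of density at least $e^{-\Delta_i}$, and that $t_i\ge K$. Then $2^i\le t_0\le\log k$, so $\Delta_i\ge\eta k/\log k$.

Apply Lemma \ref{lem:sums} in $V_i$ with $J=p$. The uniform variable on the resulting set $B'$ has deficiency at most $2\Delta_i$. Proposition \ref{prop:entropy} gives a subspace $V_{i+1}$ with
\[
\log[V_i:V_{i+1}]\le2L\Delta_i,\qquad\HH(S_p\mid S_p\bmod V_{i+1})\ge\log|V_{i+1}|-\frac{\Delta_i}{4K}.
\]
So $V_{i+1}$ contains a $(\mu_i,2pt_i)$-biased set of density at least $e^{-\Delta_i/(2K)}$. Apply Lemma \ref{lem:boost} to the image of $\mu_i$ on $\widehat{V_{i+1}}$. We obtain a $(\mu_{i+1},t_{i+1})$-biased subset of $V_{i+1}$ of density at least $e^{-\Delta_{i+1}}$, where $\mu_{i+1}(V^\perp)\le e^{2pKt_i}\mu_i(V^\perp)$ for all subspaces $V$ of $V_{i+1}$.

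Stop at the first $i$ with $t_i<K$. Summing the geometric series gives
\begin{equation}\label{eq:total}
\log[V_0:V_i]\le4L\eta k,\qquad\mu_i(V^\perp)\le e^{4pKt_0}\nu(V^\perp)\quad\text{for all subspaces }V\subset V_i.
\end{equation}

\emph{Step 3: Chang's lemma.}
Let $X$ be uniform on the final biased set, and let $\Sigma$ be the set of $v\in\widehat{V_i}$ with $|\E v(X)|\ge\frac12e^{-K}$. Since $\E_{v\sim\mu_i}|\E v(X)|\ge e^{-K}$, we have $\mu_i(\Sigma)\ge\frac12e^{-K}$. If $v_1,\dots,v_r\in\Sigma$ are linearly independent, then subadditivity of entropy and Pinsker's inequality give
\[
\eta k\ge\Delta(X)\ge\sum_{j\le r}\big(\log p-\HH(v_j(X))\big)\ge\tfrac18re^{-2K}.
\]
So the common kernel $V$ of $\Sigma$ has codimension at most $8e^{2K}\eta k$ in $V_i$. By \eqref{eq:eta} and \eqref{eq:total}, we have $\log|V|\ge\epsilon k/(4b)$ and
\[
\nu(V^\perp)\ge\tfrac12e^{-K-4pKt_0}\ge e^{-At}.
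\]
This completes the proof. \qed

\section{Extreme values of $|L(1,\chi)|$}\label{sec:extreme}

We now combine Proposition \ref{prop:split} with Theorem \ref{thm:bias}.

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Assume that $\epsilon<1$, and choose $b$ with $p^b\ge2/\epsilon$. Let $G$ be the $p^b$-torsion subgroup of $\cF(M)$. The group $\cF(M)$ is dual to the group of residues modulo $M$ that are $1$ modulo every $P\mid M$. The index of $G$ is the number of $p^b$th powers in this group, namely
\[
\prod_{P^e\|M}|P|^{\lceil e/p^b\rceil-1}\le|M|^{\epsilon/2}.
\]
Put $A=A(p,b,\epsilon/3)$, $\epsilon'=\epsilon/(12b)$ and $c=\epsilon'/(100A)$. We take $\lambda_0$ large, which forces $d$ to be large. Let $\nu$ be the law on $\widehat G$ of $\chi\mapsto\chi(P)$, where $P$ is uniform among the primes of degree $n$ not dividing $M$. There are between $q^n/(2n)$ and $q^n/n$ such primes.

Suppose that more than $|M|^\epsilon$ characters violate the stated bound. Then at least $|M|^{\epsilon/3}$ of them lie in one coset of $G$ and have sums whose arguments lie in one arc of length $2\pi/3$. Translating them into $G$ gives a $(\nu,t)$-biased set with $t=1+c\log\lambda$. With $k=d\log q$ we have $t\le(\log k)/A$, because $\lambda\le d^2$. Theorem \ref{thm:bias} gives a subgroup $V$ of exponent $p$ with
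\[
|V|\ge|M|^{\epsilon'},\qquad\nu(V^\perp)\ge e^{-A}\lambda^{-\epsilon'/100}.
\]
But Proposition \ref{prop:split} gives $\nu(V^\perp)\ll\lambda^{-\epsilon'/40}$. This is a contradiction when $\lambda_0$ is large enough.
\end{proof}

Next we approximate $L(1,\chi)$ by a short Euler product. Put $n_0=\lceil\tau(d)\rceil$.

\begin{prop}\label{prop:short}
Let $\epsilon>0$, let $M$ have large degree $d$, and let $\xi$ be a character modulo $M$. For all but at most $|M|^\epsilon$ characters $\chi\in\xi\cF(M)$, we have
\begin{equation}\label{eq:short}
L(1,\chi)=\Big(1+O\Big(\frac1{n_0}\Big)\Big)\prod_{\deg P\le n_0}\Big(1-\frac{\chi(P)}{|P|}\Big)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
For $n_0<n\le3\log_qd$ we have $q^n/(nd)\ge q^{n-n_0}/3$. For each such $n$, apply Theorem \ref{thm:sums} with $a(P)=\xi(P)$ and with $\epsilon/2$ in place of $\epsilon$, or use the trivial bound if $\lambda<\lambda_0$. We discard the $O(|M|^{\epsilon/2}\log d)$ exceptions and the principal character. Every remaining $\chi$ satisfies
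\[
\sum_{n_0<n\le3\log_qd}\Big|\sum_{\deg P=n}\frac{\chi(P)}{|P|}\Big|\ll\sum_{n>n_0}\frac{q^{-c(n-n_0)}}n\ll\frac1{n_0}.
\]
By Weil's bound $\sum_{\deg P=n}\chi(P)\ll dq^{n/2}/n$, the degrees $n>3\log_qd$ contribute $O(d^{-1/2})$. Higher powers of the primes of degree above $n_0$ contribute $O(q^{-n_0})$ to $\log L(1,\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Mertens' theorem for $\F_q[T]$ \cite{Ro} states that
\begin{equation}\label{eq:mertens}
\prod_{\deg P\le n}\Big(1-\frac1{|P|}\Big)^{-1}=e^\gamma n+O(1).
\end{equation}
It follows that $\prod_{\deg P\le n}(1+1/|P|)^{-1}=\zeta_q(2)/(e^\gamma n+O(1))$. For odd $p$ it also follows that
\begin{equation}\label{eq:mertensp}
\prod_{\deg P\le n}\Big(1+\frac{2\cos(\pi/p)}{|P|}+\frac1{|P|^2}\Big)^{-1/2}=\frac{C_p}{(e^\gamma n+O(1))^{\cos(\pi/p)}}.
\end{equation}
Each factor in \eqref{eq:short} has modulus between $(1+1/|P|)^{-1}$ and $(1-1/|P|)^{-1}$. If $\chi$ has odd order $p$, then $\re\chi(P)\ge-\cos(\pi/p)$, so the modulus is at least the corresponding factor in \eqref{eq:mertensp}. The theorem now follows from Proposition \ref{prop:short}.
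\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Write $M=R^2$. The group $\cF(M)$ is an $\F_p$-vector space with $X=|R|$ elements. Choose $\mathcal H$ uniformly among the subgroups of the given index. A given non-principal character lies in $\mathcal H$ with probability at most $X^{-\epsilon}$. Apply Proposition \ref{prop:short} with $\epsilon/4$ in place of $\epsilon$. With probability at least $1-X^{-\epsilon/2}$, every non-principal $\chi\in\mathcal H$ satisfies \eqref{eq:short}, and hence the bounds of Theorem \ref{thm:main}. It remains to show that these bounds are attained.

For fixed $B$, the number of primes of degree at most $n_0-B$ is $O(q^{-B}d)$. If $B$ is a large constant, this is less than $\dim\mathcal H$. So some non-principal $\chi\in\mathcal H$ equals $1$ at all these primes. The remaining $B$ degrees in \eqref{eq:short} contribute a factor $1+O(1/n_0)$. By \eqref{eq:mertens}, $|L(1,\chi)|=e^\gamma n_0+O(1)$.

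For the minimum, let $\mathcal P$ be the set of primes of degree at most $n_1=\lfloor\log_qd\rfloor-3$. Their degrees sum to at most $d/4$. Let $F=\prod_{P\in\mathcal P}P^{e_P}\ne1$, with $0\le e_P<p$. Then $F'/F=\sum e_PP'/P$ is non-zero, and its numerator has degree less than $\deg R$. So $R\nmid F'$, and $F$ is not a $p$th power modulo $R^2$. The probability that all $\chi\in\mathcal H$ satisfy $\chi(F)=1$ is therefore at most $pX^{\epsilon-1}$. There are $X^{o(1)}$ such $F$. Hence, with probability $1-O(X^{-\epsilon/2})$, every assignment of $p$th roots of unity to $\mathcal P$ is realized by some $\chi\in\mathcal H$.

Choose $\chi\in\mathcal H$ with $\chi(P)=e^{\pi i(p-1)/p}$ for all $P\in\mathcal P$. Since $n_1\sim n_0$, the degrees between $n_1$ and $n_0$ contribute a factor $1+o(1)$ to \eqref{eq:short}. Then \eqref{eq:mertensp} gives the stated value.
\end{proof}

\begin{thebibliography}{GGMT25}

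\bibitem[Cha02]{Ch}
M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. \textbf{113} (2002), 399--419.

\bibitem[Coh]{Co}
Alex Cohen, preprint on sets of moderate doubling in $\F_2^n$. Cited from memory, for credit only.

\bibitem[Dar25]{Da}
P. Darbar, \emph{On the distribution and maximal behavior of $L(1,\chi_D)$ over hyperelliptic curves}, arXiv:2511.14012.

\bibitem[DDLL23]{DDLL}
P. Darbar, C. David, M. Lal\'in and A. Lumley, \emph{Asymmetric distribution of extreme values of cubic $L$-functions at $s=1$}, arXiv preprint, 2023.

\bibitem[DW26]{DW}
Z. Dong and R. Wang, \emph{Note on distribution of $L(1,\chi_d)$}, arXiv:2612.28820.

\bibitem[GGMT24]{GGMT2}
W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem[GGMT25]{GGMT1}
W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. (2) \textbf{201} (2025), 515--549.

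\bibitem[IMR14]{IMR}
R. Impagliazzo, C. Moore and A. Russell, \emph{An entropic proof of Chang's inequality}, SIAM J. Discrete Math. \textbf{28} (2014), 173--176.

\bibitem[GS03]{GS}
A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem[Kop26]{Ko}
S. Kopparty, \emph{Recovering polynomials over finite fields from noisy character values}, arXiv:2601.07137.

\bibitem[Lam26]{La}
Y. Lamzouri, \emph{A note on large values of Dirichlet $L$-functions for characters of fixed order at $1/2<\sigma\le1$}, arXiv:2606.09818.

\bibitem[Lit28]{Li}
J. E. Littlewood, \emph{On the class-number of the corpus $P(\sqrt{-k})$}, Proc. London Math. Soc. (2) \textbf{27} (1928), 358--372.

\bibitem[Lum19]{Lu}
A. Lumley, \emph{Complex moments and the distribution of values of $L(1,\chi_D)$ over function fields with applications to class numbers}, Mathematika \textbf{65} (2019), 236--271.

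\bibitem[MV99]{MV}
H. L. Montgomery and R. C. Vaughan, \emph{Extreme values of Dirichlet $L$-functions at $1$}, Number theory in progress, Vol. 2, de Gruyter, Berlin, 1999, 1039--1052.

\bibitem[Ros99]{Ro}
M. Rosen, \emph{A generalization of Mertens' theorem}, J. Ramanujan Math. Soc. \textbf{14} (1999), 1--19.

\bibitem[Saw21]{Sa}
W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021), 997--1026.

\bibitem[Ste69]{St}
S. A. Stepanov, \emph{On the number of points of a hyperelliptic curve over a finite prime field}, Math. USSR-Izv. \textbf{3} (1969), 1103--1114.

\end{thebibliography}
\end{document}
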